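\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\allowdisplaybreaks
\title{Minimax Wasserstein Estimation in Functional Spaces under a Relative Entropy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a functional space the empirical measure typically converges in Wasserstein distance at a rate $(\log n)^{-\beta}$. We show that a bound on the relative entropy with respect to a Gaussian measure allows a full extra power of $\log n$, with no smoothness assumption on the density. For a class of Gaussian measures on Banach spaces, the minimax $W_1$ risk over distributions with relative entropy at most $K$ is of order $K(\log n)^{-1-\beta}$, uniformly for $1\le K\le\log n$. In particular, for It\^o processes with unit diffusion and an arbitrary path-dependent drift of bounded energy, the optimal rate under the supremum norm is $(\log n)^{-3/2}$, while no measure with $n$ atoms does better than $(\log n)^{-1/2}$. The upper bound is a case of an oracle inequality that holds for every distribution with a finite first moment. Its proof approximates Lipschitz functions by a small finite class, with errors that have exponential tails.
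\end{abstract}

\section{Introduction}
For probability measures $\mu,\nu$ on a separable Banach space $\mathcal X$ and $p\in[1,\infty)$, the \emph{Wasserstein distance} is
\[
W_p(\mu,\nu)=\inf\left\{(\mathbb E\|X-Y\|^p)^{1/p}:X\sim\mu,\ Y\sim\nu\right\}.
\]
We ask how accurately $\mu$ can be recovered in this distance from $n$ independent observations when $\mathcal X$ is a space of functions.

The usual estimator is the empirical measure $\hat\mu$, whose behavior in finite dimensions is described in \cite{FG,WB}. In infinite dimensions it converges very slowly. Lei \cite{Lei} proved that its worst-case error has order $(\log n)^{-b}$ under an ellipsoidal moment condition with axes $m^{-b}$, and applied this bound to Gaussian processes. Boissard and Le Gouic \cite{BL} bounded its error for Gaussian measures by the inverse small ball function, which gives $(\log n)^{-1/2}$ for Brownian motion.

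These results leave open whether the slow rates belong to the problem or to the estimator. Over all distributions on a bounded set, the empirical measure is minimax optimal in many cases \cite{SP}. In $\mathbb R^d$ it can be improved by assuming smoothness: for $d\ge3$ and densities of smoothness $s$, the minimax $W_1$ rate is $n^{-(1+s)/(d+2s)}$ \cite{NB}. This gain disappears as $s\to0$.

In this paper we show that functional spaces behave differently. Finite relative entropy with respect to a Gaussian measure is enough to raise the exponent of $\log n$ by one. We determine the minimax risk up to constants, jointly in the sample size and the entropy, and attain it with a single estimator.

\subsection{Motivating examples.}
\textit{Example 1. Processes with unknown drift.}
Suppose we observe $n$ independent paths of
\begin{equation}\label{eq:ito}
X_t=B_t+\int_0^t u_s\,ds,\qquad 0\le t\le1,
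\end{equation}
where $B$ is a Brownian motion in some filtration and $u$ is progressively measurable. The drift may depend on the whole past, and on unobserved variables, in any measurable way. Estimating the law of $X$ in $W_1$ on $C[0,1]$ amounts to estimating the expectations of all Lipschitz path functionals at once. The energy $\mathbb E\int_0^1u_s^2\,ds$ controls the relative entropy of this law with respect to Wiener measure, but gives no smoothness of the density.

\textit{Example 2. Generalization in adversarial learning.}
One motivation of \cite{Lei} is the Wasserstein GAN \cite{WGAN}, which fits a distribution to data by comparing the integrals of Lipschitz test functions. Bounding its generalization error by the triangle inequality costs $W_1(\hat\mu,\mu)$. Our estimator uses a finite class of Lipschitz test functions and an entropy penalty. Its error in the full $W_1$ distance can be of smaller order than $W_1(\hat\mu,\mu)$.

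\subsection{Overview of results.}
In Section~\ref{sec:general} we construct an estimator $\tilde\mu$ from a Gaussian reference measure $\gamma$ and prove a general bound for it.

In Section~\ref{sec:functional} we specialize to Gaussian series whose $\ell$th dyadic block has size $2^{-\beta\ell}$. For every $\mu$ with a finite first moment we obtain (Theorem~\ref{thm:oracle})
\[
\mathbb E W_1(\tilde\mu,\mu)\le C\inf_\nu\left\{W_1(\mu,\nu)+\frac{1+H(\nu|\gamma)}{(\log n)^{1+\beta}}\right\},
\]
where $H$ is the relative entropy. Our main result (Theorem~\ref{thm:minimax}) is that, with the infimum taken over all estimators,
\[
\inf_{\check\mu}\ \sup_{H(\mu|\gamma)\le K}\mathbb E W_1(\check\mu,\mu)\asymp\frac{K}{(\log n)^{1+\beta}},\qquad 1\le K\le\log n.
\]
In contrast, $W_1(\hat\mu,\mu)\ge c(\log n)^{-\beta}$ for every $\mu$ in this class and every sample. Example~1 is the case $\beta=1/2$.

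In Section~\ref{sec:p} we treat $p>1$. Relative entropy then no longer yields the full gain, but a $\chi^2$ condition does, up to replacing $K$ by $K+\log\log n$. Section~\ref{sec:conc} gives an exponential tail bound.

Several earlier works concern the related problem of integrating or approximating Lipschitz functionals. The factor $(\log n)^{-3/2}$ appears in a lower bound of Dereich, M\"uller-Gronbach and Ritter \cite{DMR} for randomized quadrature of diffusions. On Hilbert spaces, Adcock, Griebel and Maier \cite{AGM} study $L_2(\gamma)$ approximation by Hermite polynomials, and Lanthaler \cite{Lan} proves lower bounds on metric entropy. Bizeul and Klartag \cite{BK} estimate the $L_2$ entropy of Lipschitz functions on Euclidean space. Such $L_2$ estimates are suited to Hilbert norms and to densities bounded in $L_2(\gamma)$. Our problem requires approximation with exponentially integrable error, in norms such as the supremum norm. Theorem~\ref{thm:net} provides this.

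The results have three limitations. The sharp rates are proved under block conditions on $\gamma$, and not for every Gaussian measure. For $p>1$ our bounds match only when $K\gtrsim\log\log n$. We make no claim about computational efficiency.

\paragraph{Notation.}
$\nu f$ denotes $\int f\,d\nu$, and $t_+=\max(t,0)$.\\
$H(\nu|\gamma)=\int\log(d\nu/d\gamma)\,d\nu$, which is $\infty$ unless $\nu\ll\gamma$.\\
For a finite class $\mathcal G$ of functions, $\|\nu-\nu'\|_{\mathcal G}=\max_{g\in\mathcal G}|\nu g-\nu'g|$.\\
$\mathcal F_T$ is the class of $1$-Lipschitz functions $f:\mathcal X\to[-T,T]$.\\
$\|Z\|_2$ is the $L_2$ norm of a random variable or random vector $Z$.

\section{A general upper bound}\label{sec:general}
Let $\gamma$ be the law of an almost surely convergent series
\[
G=\sum_{i\ge1}\xi_ie_i,
\]
where $e_i\in\mathcal X$ and the $\xi_i$ are independent standard normal variables. By Fernique's theorem we can fix $\kappa>0$ such that
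\begin{equation}\label{eq:kappa}
\int\exp(\|x\|^2/\kappa^2)\,d\gamma(x)\le e.
\end{equation}
The argument has two steps. We first approximate Lipschitz functions of small range in $L_2$. We then iterate this estimate to obtain exponential tails.

\subsection{Weights and Hermite approximation.}
For a finitely supported sequence $\alpha$ of nonnegative integers, let $\mathsf h_\alpha=\prod_i\mathsf h_{\alpha_i}(\xi_i)$, where $\mathsf h_k$ is the normalized Hermite polynomial of degree $k$.

\begin{definition}
For a sequence $w=(w_i)$ of positive weights, let
\[
\varepsilon(w)=\sup\Big\{\Big\|\sum_{i\le m}t_iw_ie_i\Big\|:m\ge1,\ |t_i|\le1\Big\}.
\]
Let $V(w)$ be the span of those $\mathsf h_\alpha$ with $\sum_iw_i\alpha_i^{1/4}\le1$, and let $N(w)=\dim V(w)$.
\end{definition}

Smaller weights give a better accuracy $\varepsilon(w)$ and a larger dimension $N(w)$. For the rest of this section we fix $w$ with $N=N(w)<\infty$ and a finite positive number $\varepsilon\ge\varepsilon(w)$. We write $\Pi$ for the orthogonal projection onto $V(w)$.

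\begin{lemma}\label{lem:hermite}
If $h:\mathcal X\to[0,a]$ is $L$-Lipschitz, then
\[
\|h(G)-\Pi h(G)\|_2^2\le8aL\varepsilon\,\gamma(0<h<a).
\]
\end{lemma}

The lemma follows the principle that small total influence forces low degree. This principle is familiar for Boolean functions \cite{Fri}, and versions of it have been used for $\ell_\infty$-Lipschitz functions \cite{Aus} and for sets of small Gaussian perimeter \cite{KOS}. The important feature for us is the factor $\gamma(0<h<a)$: the same space $V(w)$ gives the same relative accuracy on sets of arbitrarily small measure.

\subsection{Approximation with exponential tails.}
\begin{theorem}\label{thm:net}
Let $T>0$ and $M=\lceil T/(1024\varepsilon)\rceil$. There is a finite class $\mathcal G\subset\mathcal F_T$ with
\[
\log{\rm card}(\mathcal G)\le4M^2N\log(24\sqrt M)
\]
such that for every $f\in\mathcal F_T$ some $g\in\mathcal G$ satisfies
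\begin{equation}\label{eq:exp}
\int\exp\left(\frac{|f-g|}{2048\,\varepsilon}\right)d\gamma\le e^4.
\end{equation}
\end{theorem}

The approximant is built in stages. After $m$ stages the error exceeds a multiple of $m\varepsilon$ only on a set of measure at most $4^{-m}$. We cut the excess into slices of height comparable to $\varepsilon$, as in the truncation method for Sobolev inequalities \cite{Maz}, and apply Lemma~\ref{lem:hermite} to each slice. This reduces the bound on the exceptional set by a factor of $4$, at a cost that does not depend on $m$. Each new approximant is a median of three $1$-Lipschitz functions, so the Lipschitz constant does not grow.

\subsection{The estimator and its risk.}
Assume $\varepsilon\le\kappa$. Let $\mathcal G$ be given by Theorem~\ref{thm:net} with $T=\kappa^2/\varepsilon$, and put $\lambda=2049\,\varepsilon$. We define $\tilde\mu$ to be a probability measure that minimizes
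\begin{equation}\label{eq:estimator}
\nu\mapsto\|\nu-\hat\mu\|_{\mathcal G}+\lambda H(\nu|\gamma)
\end{equation}
to within $\lambda$. This is a penalized minimum distance estimator in the tradition of \cite{Yat}. The objective is a Lipschitz function of the bounded vector $(\hat\mu g)_{g\in\mathcal G}$. Rounding that vector to a fine grid therefore gives a measurable choice of $\tilde\mu$.

\begin{theorem}\label{thm:general}
There is a universal constant $C$ such that, for every $\mu$ with a finite first moment and every $n\ge1$,
\begin{equation}\label{eq:general}
\mathbb EW_1(\tilde\mu,\mu)\le\inf_\nu\Big\{3W_1(\mu,\nu)+C\varepsilon\big[1+H(\nu|\gamma)\big]\Big\}+C\kappa\left(\frac\kappa\varepsilon\right)^4\sqrt{\frac Nn}\,.
\end{equation}
\end{theorem}

The measure $\mu$ may be singular with respect to $\gamma$. The proofs for this section are in Appendix~\ref{app:general}.

\section{Functional spaces: optimal dependence on $n$ and $K$}\label{sec:functional}
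Suppose the indices are partitioned into blocks $I_0,I_1,\ldots$ with $2^\ell\le{\rm card}(I_\ell)\le C_02^\ell$, and that the following conditions hold for some $\beta>0$ and all $\ell\ge0$.
\begin{enumerate}
\item[(\textbf{B1})] $\big\|\sum_{i\in I_\ell}t_ie_i\big\|\le C_02^{-\beta\ell}\max_{i\in I_\ell}|t_i|$ for all real $t_i$.
\item[(\textbf{B2})] There are continuous linear functionals $e_i^*$ with $e_i^*(e_j)=\mathbf 1(i=j)$ and
\[
2^{-\ell}\sum_{i\in I_\ell}|e_i^*(x)|\le C_02^{\beta\ell}\|x\|\quad\text{for all }x\in\mathcal X.
\]
\end{enumerate}
Upper bounds use only (B1), and lower bounds use only (B2). From now on $n\ge3$. The positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $(\beta,C_0)$, and also on $p$ in statements about $W_p$.

\subsection{The minimax rate.}
\begin{theorem}\label{thm:oracle}
Assume (B1). For a choice of $(w,\varepsilon,\kappa)$ depending only on $n$, the blocks and $(\beta,C_0)$, every $\mu$ with a finite first moment satisfies
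\begin{equation}\label{eq:oracle}
\mathbb EW_1(\tilde\mu,\mu)\le C\,\mathcal R_n(\mu),\qquad
\mathcal R_n(\mu):=\inf_\nu\left\{W_1(\mu,\nu)+\frac{1+H(\nu|\gamma)}{(\log n)^{1+\beta}}\right\}.
\end{equation}
\end{theorem}

To discuss optimality, define the distribution classes
\begin{align*}
\mathcal P_1(K)&=\{\mu:H(\mu|\gamma)\le K\},\\
\mathcal P_2(K)&=\Big\{\mu\ll\gamma:\int(d\mu/d\gamma)^2\,d\gamma\le e^K\Big\},\\
\mathcal P_\infty(K)&=\{\mu\ll\gamma:d\mu/d\gamma\le e^K\}.
\end{align*}
We have $\mathcal P_\infty(K)\subset\mathcal P_2(K)\subset\mathcal P_1(K)$, the second inclusion by Jensen's inequality. The minimax risk of a class $\mathcal P$ is
\[
\mathfrak M_{n,p}(\mathcal P)=\inf_{\check\mu}\sup_{\mu\in\mathcal P}\mathbb EW_p(\check\mu,\mu),
\]
where $\check\mu$ ranges over all estimators based on $n$ independent observations from $\mu$.

\begin{theorem}\label{thm:minimax}
Assume (B1) and (B2). For $1\le K\le\log n$,
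\[
\frac{cK}{(\log n)^{1+\beta}}\le\mathfrak M_{n,1}(\mathcal P_\infty(K))\le\mathfrak M_{n,1}(\mathcal P_1(K))\le\frac{CK}{(\log n)^{1+\beta}}\,.
\]
The upper bound is attained by $\tilde\mu$, which does not depend on $K$.
\end{theorem}

The empirical measure cannot benefit from the entropy condition, even if its atoms are moved and reweighted.

\begin{proposition}\label{pro:atoms}
Assume (B2). If $H(\mu|\gamma)\le\log n$ and $\nu$ is supported on at most $n$ points, then $W_1(\nu,\mu)\ge c(\log n)^{-\beta}$.
\end{proposition}

\begin{remark}
The lower bound construction explains the rate. A sample of size $n$ cannot determine the masses of balls whose radius is a small multiple of $(\log n)^{-\beta}$. At this scale the effective dimension is of order $\log n$, so enlarging the radius by a fraction $K/\log n$ multiplies the volume by about $e^{cK}$. A density bounded by $e^K$ can hide only gaps of this relative width. At $K=\log n$ the gaps are comparable to the radius, and the advantage over the empirical measure ends.
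\end{remark}

\subsection{It\^o processes.}
Let $\mathcal X=C[0,1]$ with the supremum norm, and let $\gamma$ be Wiener measure. In the L\'evy--Ciesielski expansion, block $\ell$ consists of $2^\ell$ tent functions of height $2^{-\ell/2-1}$ on nonoverlapping intervals. The function $t\mapsto t$ is added to block $0$. The coefficient of the tent on $[s,t]$ is $2^{\ell/2}\{2x(\frac{s+t}2)-x(s)-x(t)\}$. Hence (B1) and (B2) hold with $\beta=1/2$.

By F\"ollmer's entropy formula \cite{Fol,Leh}, $H(\mu|\gamma)$ is the minimum of $\frac12\mathbb E\int_0^1u_s^2\,ds$ over all representations \eqref{eq:ito} of $\mu$. Theorem~\ref{thm:minimax} therefore settles Example~1.

\begin{corollary}\label{cor:ito}
For $1\le K\le\log n$, the minimax $W_1$ risk on $C[0,1]$ over all processes \eqref{eq:ito} with $\mathbb E\int_0^1u_s^2\,ds\le2K$ is of order $K(\log n)^{-3/2}$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:oracle} also covers rougher perturbations. Let $X=B+Y$, where $Y$ is adapted, $Y_t=0$ for $t\le0$, and $|Y_t-Y_s|\le|t-s|^\tau$ for some $\tau\in(1/2,1]$. The moving average $\delta^{-1}\int_{t-\delta}^tY_s\,ds$ is adapted, lies within $\delta^\tau$ of $Y$, and has derivative at most $\delta^{\tau-1}$ in absolute value. Thus $\mathcal R_n(\mu)\lesssim\delta^\tau+\delta^{2\tau-2}(\log n)^{-3/2}$ for $\delta\le1$. Optimizing over $\delta$ gives the rate $(\log n)^{-3\tau/(4-2\tau)}$, which is faster than $(\log n)^{-1/2}$.
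\end{remark}

\subsection{Functional principal components.}
Let $\mathcal X$ be a Hilbert space with orthonormal basis $(\phi_m)$, and let $e_m=\sigma_m\phi_m$ with $\sigma_m=m^{-b-1/2}$, $b>0$. For $I_\ell=\{2^\ell,\ldots,2^{\ell+1}-1\}$, orthogonality gives (B1) and the Cauchy--Schwarz inequality gives (B2), with $\beta=b$. The minimax rate over $\mathcal P_1(K)$ is therefore $K(\log n)^{-b-1}$. The same estimator retains the rate that \cite{Lei} obtains for the empirical measure under a moment condition.

\begin{proposition}\label{pro:ellipsoid}
In this setting, if $\mathbb E_{X\sim\mu}\sum_mm^{2b}\langle X,\phi_m\rangle^2\le1$, then $\mathbb EW_1(\tilde\mu,\mu)\le C(\log n)^{-b}$.
\end{proposition}

\section{Wasserstein distances of higher order}\label{sec:p}
When $p>1$, a small amount of mass with a very large density has more effect on the distance, and the classes $\mathcal P_1(K)$ and $\mathcal P_2(K)$ have different rates.

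\begin{theorem}\label{thm:p}
Assume (B1) and (B2). For $p\in[1,\infty)$ and $1\le K\le\log n$,
\begin{equation}\label{eq:p2}
\frac{cK}{(\log n)^{1+\beta}}\le\mathfrak M_{n,p}(\mathcal P_2(K))\le\frac{C(K+\log\log n)}{(\log n)^{1+\beta}}\,,
\end{equation}
whereas
\begin{equation}\label{eq:p1}
\mathfrak M_{n,p}(\mathcal P_1(K))\ge c\left(\frac K{\log n}\right)^{1/p}(\log n)^{-\beta}.
\end{equation}
\end{theorem}

By Girsanov's theorem, the law of \eqref{eq:ito} belongs to $\mathcal P_2(K)$ when $\int_0^1u_s^2\,ds\le K$ almost surely. Processes with a bounded drift can thus be estimated in every $W_p$ with error $O((\log n)^{-3/2}\log\log n)$.

\section{A concentration inequality}\label{sec:conc}
The sample enters our analysis of $\tilde\mu$ only through bounded test functions. As a result, an exponential tail bound holds without the Bernstein or log Sobolev conditions used in \cite{Lei} for the empirical measure.

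\begin{corollary}\label{cor:conc}
In the setting of Theorem~\ref{thm:oracle}, for all $t>0$,
\[
\mathbb P\big[W_1(\tilde\mu,\mu)>C\,\mathcal R_n(\mu)+t\big]\le\exp\left(-\frac{c\,nt^2}{(\log n)^{2+2\beta}}\right).
\]
\end{corollary}

\appendix
\section{Additional background}\label{app:background}
Besides Kantorovich--Rubinstein duality and the inequalities of Hoeffding and McDiarmid, we use three standard facts.

\textit{The entropy inequality.} For measurable $\varphi\ge0$ and any probability measure $\nu$,
\begin{equation}\label{eq:DV}
\nu\varphi\le H(\nu|\gamma)+\log\int e^\varphi\,d\gamma.
\end{equation}

\textit{Fano's inequality} \cite[Chapter 2]{Tsy}. Suppose $\mu_1,\ldots,\mu_Q$ satisfy $H(\mu_j|\gamma)\le K$ and $W_p(\mu_j,\mu_k)\ge s$ for $j\ne k$. If $\log Q\ge2(nK+1)$, then $\mathfrak M_{n,p}(\{\mu_1,\ldots,\mu_Q\})\ge s/4$.

\textit{Strassen's theorem} \cite[Section 11.6]{Dud}. If $\mu(A)\le\nu\{x:{\rm dist}(x,A)\le s\}+q$ for every closed $A\subset\mathcal X$, then $\mu$ and $\nu$ have a coupling with $\mathbb P(\|X-Y\|>s)\le q$.

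\section{Proofs for the general bound}\label{app:general}
\begin{proof}[Proof of Lemma~\ref{lem:hermite}]
We start in one dimension. Let $u:\mathbb R\to[0,a]$ be Lipschitz, with Hermite coefficients $u_k$. We claim that
\begin{equation}\label{eq:oned}
\sum_{k\ge1}k^{1/4}u_k^2\le8a\,\mathbb E|u'(\xi)|.
\end{equation}
We use the rotation argument of Maurey and Pisier \cite{Pis}. Let $\xi,\xi'$ be independent standard normal variables and $\xi_\theta=\xi\cos\theta+\xi'\sin\theta$. The derivative of $\xi_\theta$ in $\theta$ is standard normal and independent of $\xi_\theta$. Hence
\[
2\sum_{k\ge1}(1-\cos^k\theta)u_k^2=\mathbb E[u(\xi_\theta)-u(\xi)]^2\le a\,\mathbb E|u(\xi_\theta)-u(\xi)|\le a\theta\sqrt{2/\pi}\;\mathbb E|u'(\xi)|.
\]
Integrate against $\theta^{-3/2}d\theta$ over $(0,\pi/2)$. The right side becomes $2a\,\mathbb E|u'(\xi)|$. On the left, use $\cos\theta\le e^{-\theta^2/2}$ and keep only $\theta\in[k^{-1/2},\frac32k^{-1/2}]$ to get
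\[
\int_0^{\pi/2}(1-\cos^k\theta)\theta^{-3/2}d\theta\ge2(1-e^{-1/2})\big(1-\sqrt{2/3}\big)k^{1/4}\ge k^{1/4}/8.
\]
This proves \eqref{eq:oned}.

Now write $F=h(G)=\sum_\alpha F_\alpha\mathsf h_\alpha$. Apply \eqref{eq:oned} in the variable $\xi_i$ and integrate over the other variables. This gives $\sum_\alpha\alpha_i^{1/4}F_\alpha^2\le8a\,\mathbb E|\partial_iF|$, and therefore
\[
\|F-\Pi F\|_2^2\le\sum_\alpha\Big(\sum_iw_i\alpha_i^{1/4}\Big)F_\alpha^2\le8a\,\mathbb E\sum_iw_i|\partial_iF|.
\]
Fix $m$ and condition on $(\xi_i)_{i>m}$. Then $F$ is a Lipschitz function on $\mathbb R^m$, so it is differentiable almost everywhere. At a point of differentiability, $\sum_{i\le m}w_i|\partial_iF|$ is the derivative of $h$ in the direction $\sum_{i\le m}{\rm sign}(\partial_iF)w_ie_i$, and so it is at most $L\varepsilon$. It is zero if $F\in\{0,a\}$, since the point is then an extremum. Letting $m\to\infty$ shows that $\sum_iw_i|\partial_iF|\le L\varepsilon\mathbf 1(0<F<a)$ almost surely.
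\end{proof}

For the next two proofs put $a=1024\varepsilon$, so that $Ma\ge T$, and put $D=(24\sqrt M)^{4MN}$.

\begin{lemma}\label{lem:step}
Let $\delta\in(0,1]$. The set of $2$-Lipschitz functions $h$ with $|h|\le2T$ and $\gamma(h\ne0)\le\delta$ can be partitioned into at most $D$ classes so that any $h,h'$ in the same class satisfy
\[
\gamma(|h-h'|\ge2a)\le\delta/4.
\]
\end{lemma}

\begin{proof}
Let $S(h)$ be the random vector whose $4M$ coordinates are the slices
\[
\min\{(\pm h(G)-ja)_+,\,a\},\qquad0\le j<2M.
\]
Each slice is a $2$-Lipschitz function of $G$ with values in $[0,a]$. The events on which the different slices lie in $(0,a)$ are disjoint and contained in $\{h(G)\ne0\}$. Applying $\Pi$ coordinatewise and summing the bounds of Lemma~\ref{lem:hermite}, we obtain
\[
\|S(h)-\Pi S(h)\|_2^2\le16a\varepsilon\delta=a^2\delta/64.
\]
At most $2M$ slices are nonzero at any point, so $\Pi S(h)$ lies in a ball of radius $a\sqrt{2M\delta}$ in a Euclidean space of dimension $4MN$. By the volume bound, this ball can be partitioned into at most $(1+16\sqrt{2M})^{4MN}\le D$ sets of diameter at most $a\sqrt\delta/4$. Classify $h$ by the set containing $\Pi S(h)$. For $h,h'$ in one class, the triangle inequality gives
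\[
\|S(h)-S(h')\|_2\le a\sqrt\delta/2.
\]
If $|h(G)-h'(G)|\ge2a$, the interval between these two values contains $[ja,(j+1)a]$ for some integer $j$. One coordinate of $S(h)-S(h')$ then has absolute value $a$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
For $m=0,\ldots,M$ we construct a map $f\mapsto g_m$ from $\mathcal F_T$ to itself, taking at most $D^m$ values, such that
\begin{equation}\label{eq:induct}
\gamma(|f-g_m|>2ma)\le4^{-m}\quad(m\le M),\qquad\gamma(g_{m+1}\ne g_m)\le4^{-m}\quad(m<M).
\end{equation}
Take $g_0=0$. Given the map at stage $m$, fix one of its values $g$ and put $s=2ma$. For each $f$ with $g_m=g$, define
\[
h_f={\rm sign}(f-g)\,(|f-g|-s)_+.
\]
This function is $2$-Lipschitz, is bounded by $2T$, and satisfies $\gamma(h_f\ne0)\le4^{-m}$. Use Lemma~\ref{lem:step} to divide these $f$ into at most $D$ classes according to $h_f$. In each class choose a representative $\bar f$, and assign to all members of the class the function
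\[
g_{m+1}=g+h_{\bar f}=\max\big\{\bar f-s,\ \min(g,\bar f+s)\big\}.
\]
The last expression shows that $g_{m+1}$ is $1$-Lipschitz. It lies between $g$ and $\bar f$ at every point, so it belongs to $\mathcal F_T$. It differs from $g$ only where $h_{\bar f}\ne0$. Finally,
\[
|f-g_{m+1}|\le|f-g-h_f|+|h_f-h_{\bar f}|\le s+|h_f-h_{\bar f}|,
\]
and the right side exceeds $s+2a$ on a set of measure at most $4^{-m-1}$. This proves \eqref{eq:induct}.

Let $\mathcal G$ be the range of $f\mapsto g_M$, which has at most $D^M$ elements, and put $Z=|f-g_M|/(2a)$. By \eqref{eq:induct},
\[
\gamma(Z>m)\le4^{-m}+\sum_{j\ge m}4^{-j}=\tfrac73\,4^{-m}
\]
for integers $0\le m\le M$. The same bound holds for $m>M$ because $Z\le T/a\le M$. Hence
\[
\int e^Zd\gamma\le1+\tfrac73\sum_{m\ge0}e^{m+1}4^{-m}\le e^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $f$ be $1$-Lipschitz with $f(0)=0$. Let $f_T$ be its truncation to $[-T,T]$, and choose $g\in\mathcal G$ satisfying \eqref{eq:exp} for $f_T$. Since $|f-f_T|\le\|x\|^2/T$, inequalities \eqref{eq:DV}, \eqref{eq:kappa} and \eqref{eq:exp} give, for every $\nu$,
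\[
\nu|f-g|\le\varepsilon[H(\nu|\gamma)+1]+2048\varepsilon[H(\nu|\gamma)+4]\le\lambda[H(\nu|\gamma)+4].
\]
By Kantorovich--Rubinstein duality, any two measures of finite relative entropy therefore satisfy
\begin{equation}\label{eq:key}
W_1(\nu',\nu)\le\|\nu'-\nu\|_{\mathcal G}+\lambda[H(\nu'|\gamma)+H(\nu|\gamma)+8].
\end{equation}
Take $\nu'=\tilde\mu$. Since $\tilde\mu$ minimizes \eqref{eq:estimator} to within $\lambda$,
\begin{align*}
W_1(\tilde\mu,\nu)&\le\big[\|\tilde\mu-\hat\mu\|_{\mathcal G}+\lambda H(\tilde\mu|\gamma)\big]+\big[\|\nu-\hat\mu\|_{\mathcal G}+\lambda H(\nu|\gamma)\big]+8\lambda\\
&\le2\|\nu-\hat\mu\|_{\mathcal G}+2\lambda H(\nu|\gamma)+9\lambda.
\end{align*}
The members of $\mathcal G$ are $1$-Lipschitz, so $\|\nu-\mu\|_{\mathcal G}\le W_1(\mu,\nu)$. It follows that
\begin{equation}\label{eq:pathwise}
W_1(\tilde\mu,\mu)\le\inf_\nu\{3W_1(\mu,\nu)+2\lambda H(\nu|\gamma)\}+9\lambda+2\|\hat\mu-\mu\|_{\mathcal G}.
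\end{equation}
Hoeffding's lemma gives $\mathbb E\|\hat\mu-\mu\|_{\mathcal G}\le T\sqrt{2\log(2\,{\rm card}(\mathcal G))/n}$. Here $T=\kappa^2/\varepsilon$, $\log(2\,{\rm card}(\mathcal G))\le CM^3N$ and $M\le(\kappa/\varepsilon)^2$. This yields \eqref{eq:general}.
\end{proof}

\section{Proofs for functional spaces}\label{app:functional}
\subsection{Upper bounds.}
\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Fix an integer $L\ge0$ and let $R=2^L$. For $i\in I_\ell$ take $w_i=v_\ell/R$, where
\[
v_\ell=2^{-2\beta(L-\ell)}\quad(\ell\le L),\qquad v_\ell=1+2(\ell-L)\quad(\ell>L).
\]
By (B1),
\[
\varepsilon(w)\le\frac{C_0}R\sum_{\ell\ge0}v_\ell2^{-\beta\ell}\le C_1R^{-1-\beta}=:\varepsilon.
\]
To count the multi-indices, let $z(v)=\sum_{k\ge0}\exp(-vk^{1/4})$. Comparison with an integral gives $z(v)\le1+24v^{-4}$. Hence $z(v)\le25v^{-4}$ for $v\le1$, while $z(v)-1\le e^{1-v}[z(1)-1]\le24e^{1-v}$ for $v\ge1$. Since
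\[
N(w)\le\sum_\alpha\exp\Big(R-R\sum_iw_i\alpha_i^{1/4}\Big)=e^R\prod_{\ell\ge0}z(v_\ell)^{{\rm card}(I_\ell)},
\]
we obtain
\[
\log N(w)\le R+C_0\sum_{\ell\le L}2^\ell\big[\log25+8\beta(L-\ell)\big]+24C_0\sum_{\ell>L}2^\ell e^{-2(\ell-L)}\le C_2R.
\]
Choose the largest $L$ with $C_22^L\le\frac12\log n$, or $L=0$ if there is none. Then
\begin{equation}\label{eq:choice}
\varepsilon\asymp(\log n)^{-1-\beta},\qquad N\lesssim\sqrt n.
\end{equation}
By (B1) we also have $\|G\|\le C_0\sum_\ell2^{-\beta\ell}\max_{i\in I_\ell}|\xi_i|$. The $\ell$th maximum has sub-Gaussian norm $O(\sqrt{\ell+1})$, so \eqref{eq:kappa} holds for some $\kappa\ge C_1$ depending only on $(\beta,C_0)$. The last term of \eqref{eq:general} is now at most a power of $\log n$ times $Cn^{-1/4}$, which is $O(\varepsilon)$.
\end{proof}

The upper bound of Theorem~\ref{thm:minimax} follows by taking $\nu=\mu$ in \eqref{eq:oracle}.

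\begin{proof}[Proof of Proposition~\ref{pro:ellipsoid}]
Let $J=\lceil\log n\rceil$ and $X_m=\langle X,\phi_m\rangle$, with $X\sim\mu$ independent of $(\xi_m)$. Let $\nu$ be the law of
\[
\sum_{m\le J}(X_m+\sigma_J\xi_m)\phi_m+\sum_{m>J}\sigma_m\xi_m\phi_m.
\]
This coupling gives $W_1(\mu,\nu)\le J^{-b}+(J\sigma_J^2+\sum_{m>J}\sigma_m^2)^{1/2}\lesssim J^{-b}$. By convexity of relative entropy and its formula for Gaussian measures,
\[
H(\nu|\gamma)\le\sum_{m\le J}\left(\log\frac{\sigma_m}{\sigma_J}+\frac{\mathbb EX_m^2}{2\sigma_m^2}\right)\le(b+\tfrac12)J+\tfrac12J.
\]
Substitute these bounds in \eqref{eq:oracle}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:p}]
Every $\nu\in\mathcal P_2(K)$ satisfies $\nu(E)\le[e^K\gamma(E)]^{1/2}$ for all Borel sets $E$. By \eqref{eq:kappa}, $\nu(\|x\|>t)\le\exp\{(K+1-t^2/\kappa^2)/2\}$, and so
\begin{equation}\label{eq:moment}
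\Big(\int\|x\|^{2p}\,d\nu\Big)^{1/(2p)}\lesssim\sqrt K.
\end{equation}
For bounded $n$ the constant estimator $\gamma$ therefore suffices, and we may assume that $n$ is large.

Take $\varepsilon$ and $N$ as in \eqref{eq:choice}, and let $\mathcal G$ be given by Theorem~\ref{thm:net} with $T=1$. Put
\[
s=2048\,\varepsilon\,[K+4+4p\log(1/\varepsilon)].
\]
Since $K\le\log n$, we have $2s<1$ for large $n$. Let $\mathcal B$ be the class of indicators of the sets $\{g\le s\}$, $g\in\mathcal G$. Let $\check\mu$ minimize $\|\nu-\hat\mu\|_{\mathcal B}$ over $\nu\in\mathcal P_2(K)$ to within $1/n$, with a measurable choice made as before. For $\mu\in\mathcal P_2(K)$, the quantity $\Delta=\|\check\mu-\mu\|_{\mathcal B}$ is at most $2\|\hat\mu-\mu\|_{\mathcal B}+1/n$. Hoeffding's lemma and the bound on ${\rm card}(\mathcal G)$ give $\mathbb E\Delta\lesssim n^{-1/5}$.

Let $A$ be closed and nonempty, let $f=\min\{{\rm dist}(\cdot,A),1\}$, and choose $g$ satisfying \eqref{eq:exp}. The set $E=\{|f-g|>s\}$ has $\gamma(E)\le e^{-K}\varepsilon^{4p}$. It therefore has mass at most $\varepsilon^{2p}$ under both $\mu$ and $\check\mu$. Moreover,
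\[
A\setminus E\subset\{g\le s\},\qquad\{g\le s\}\setminus E\subset\{{\rm dist}(\cdot,A)\le2s\}.
\]
Hence $\mu(A)\le\check\mu\{{\rm dist}(\cdot,A)\le2s\}+q$ with $q=\Delta+2\varepsilon^{2p}$. Strassen's theorem, the Cauchy--Schwarz inequality and \eqref{eq:moment} imply
\[
W_p(\check\mu,\mu)\le2s+C\sqrt K\,q^{1/(2p)}.
\]
By Jensen's inequality, $\mathbb Eq^{1/(2p)}\lesssim n^{-1/(10p)}+\varepsilon\lesssim\varepsilon$. Since $s\lesssim\varepsilon(K+\log\log n)$, the upper bound in \eqref{eq:p2} follows.
\end{proof}

\subsection{Lower bounds.}
Let $J=2^\ell$ satisfy $64\log n\le J<128\log n$. Equip the torus $\mathbb T^J=(\mathbb R/\mathbb Z)^J$ with Lebesgue measure $|\cdot|$ and the metric
\[
d(y,y')=\frac1J\sum_{i=1}^J{\rm dist}(y_i-y_i',\mathbb Z).
\]
Choose $J$ indices in $I_\ell$, and let $\Psi:\mathcal X\to\mathbb T^J$ have coordinates $\Phi(e_i^*(x))$, where $\Phi$ is the standard normal distribution function. By (B2), $\Psi$ maps $\gamma$ to Lebesgue measure and is $C_0J^\beta$-Lipschitz. For probability measures on $\mathcal X$ and their images under $\Psi$ we thus have
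\begin{equation}\label{eq:transfer}
W_p(\nu,\nu')\ge C_0^{-1}J^{-\beta}\,W_p(\Psi_\#\nu,\Psi_\#\nu').
\end{equation}

A closed ball of radius $t$ in the torus has the same volume $\omega(t)$ as the convex set $\{y\in[-\frac12,\frac12]^J:\sum_i|y_i|\le Jt\}$. Hence
\[
\omega(t)\le\frac{(2Jt)^J}{J!}\le(2et)^J,\qquad\omega(st)\le s^J\omega(t)\quad(s\ge1).
\]
Fix $r=1/(2e^2)$ and $v=\omega(r)$, so that $0<v\le e^{-J}$.

\begin{proof}[Proof of Proposition~\ref{pro:atoms}]
Let $E$ be the set of $x$ such that $\Psi(x)$ is within $r$ of the support of $\Psi_\#\nu$. Then $\gamma(E)\le nv\le n^{-63}$. Applying \eqref{eq:DV} to $\varphi=63(\log n)\mathbf 1_E$ gives $\mu(E)\le(\log n+\log2)/(63\log n)\le1/2$. Hence $W_1(\Psi_\#\nu,\Psi_\#\mu)\ge r/2$, and \eqref{eq:transfer} applies.
\end{proof}

\begin{lemma}\label{lem:packing}
Let $8\le K\le16\log n$ and $\eta=rK/(2J)$. There are closed sets $A_1,\ldots,A_Q\subset\mathbb T^J$, with $\log Q\ge2(16n\log n+1)$, such that
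\[
|A_j|\ge2e^{-K},\qquad|A_j^+|\le5e^{-K/2},\qquad|A_k\cap A_j^+|\le e^{-K}\quad(j\ne k),
\]
where $A_j^+$ is the closed $\eta$-neighborhood of $A_j$.
\end{lemma}

\begin{proof}
Let $m=\lceil4e^{-K}/v\rceil$, so that $4e^{-K}\le mv\le5e^{-K}$. Let each $A_j$ be a union of $m$ balls of radius $r$, with all centers independent and uniform. For every choice of centers,
\[
|A_j^+|\le m\,\omega(r+\eta)\le mv\left(1+\frac K{2J}\right)^J\le5e^{-K/2}\le\frac1{10}.
\]
A given point belongs to $A_k$ with probability $1-(1-v)^m\in[3e^{-K},5e^{-K}]$. Therefore
\[
\mathbb E|A_k|\ge3e^{-K},\qquad\mathbb E\big(|A_k\cap A_j^+|\;\big|\;A_j\big)\le e^{-K}/2\quad(j\ne k).
\]
Moving one center of $A_k$ changes either volume by at most $v$. By McDiarmid's inequality, each of the required bounds on $|A_k|$ and $|A_k\cap A_j^+|$ fails with probability at most
\[
\exp\left(-\frac{e^{-2K}}{2mv^2}\right)\le\exp\left(-\frac{e^{J-K}}{10}\right)\le\exp(-n^{48}/10).
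\]
There are $Q^2$ such bounds. They all hold with positive probability when $Q=\lfloor\frac12\exp(n^{48}/20)\rfloor$, and this $Q$ is large enough.
\end{proof}

Let $\mu_j$ be $\gamma$ conditioned on $\Psi^{-1}(A_j)$. Then $\mu_j\in\mathcal P_\infty(K)$, and $\Psi_\#\mu_j$ is uniform on $A_j$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:minimax}]
Suppose first that $K\ge8$. For $j\ne k$, at least half of $A_k$ lies outside $A_j^+$. Hence $W_1(\Psi_\#\mu_j,\Psi_\#\mu_k)\ge\eta/2$, and \eqref{eq:transfer} gives
\[
W_1(\mu_j,\mu_k)\ge cKJ^{-1-\beta}.
\]
Fano's inequality proves the claim.

If $1\le K<8$, apply Lemma~\ref{lem:packing} with $8$ in place of $K$ and use the mixtures $(1-e^{-8})\gamma+e^{-8}\mu_j$. Their densities are at most $2\le e^K$. By duality, their mutual $W_1$ distances equal $e^{-8}W_1(\mu_j,\mu_k)$. Fano's inequality applies again.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:p}]
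The lower bound in \eqref{eq:p2} follows from Theorem~\ref{thm:minimax}, since $W_p\ge W_1$.

For \eqref{eq:p1}, apply Lemma~\ref{lem:packing} with $16\log n$ in place of $K$, so that $\eta\ge r/16$. Put $\theta=K/(16\log n)$ and $\nu_j=(1-\theta)\gamma+\theta\mu_j$. By convexity, $H(\nu_j|\gamma)\le K$. For $j\ne k$, the set $A_k\setminus A_j^+$ has mass at least $\theta/2$ under $\Psi_\#\nu_k$. Its open $\eta$-neighborhood lies in $A_k^+\setminus A_j$, and so has mass at most $5n^{-8}\le\theta/4$ under $\Psi_\#\nu_j$. Every coupling of these two measures thus moves mass at least $\theta/4$ over a distance at least $\eta$. By \eqref{eq:transfer}, $W_p(\nu_j,\nu_k)\ge c\theta^{1/p}J^{-\beta}$, and Fano's inequality completes the proof.
\end{proof}

\section{Proof of the concentration inequality}
\begin{proof}[Proof of Corollary~\ref{cor:conc}]
The proof of Theorem~\ref{thm:oracle} shows that the right side of \eqref{eq:pathwise} has expectation at most $C\mathcal R_n(\mu)$. Replacing one observation changes it by at most $4T/n$. By McDiarmid's inequality, it exceeds its expectation by $t$ with probability at most $\exp\{-nt^2/(8T^2)\}$. Finally, $T=\kappa^2/\varepsilon\asymp(\log n)^{1+\beta}$.
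\end{proof}

\end{document}
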